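# Moderate Deviations of Triangle Counts in the Sparse Random Graph $G(n,m)$: The Asymptotic Rate of the Lower Tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_{(m)}\sim G(n,m)$ have density $p$, and let $\mu$ be its expected number of triangles. We determine $-\log\mathbb P\big(N_\triangle(G_{(m)})\le(1-\delta)\mu\big)$ up to a factor $1+o(1)$ whenever $p\to0$, $\delta\to0$ and $\delta^2\mu\gg\log n$. There are three regimes, in which the rate is respectively
$$\frac{\delta^2\mu}{2},\qquad \Big(\frac3{16}\Big)^{1/3}\Big(\delta p\log\frac1p\Big)^{2/3}n^2p,\qquad \frac{\delta\log(1/\delta)}{12}\,n^2p ,$$
and a single formula covers these regimes and the transitions between them. The last two rates are attained by a small set of hubs with a sparse common neighbourhood.

## 1. Introduction

The triangle count is the standard test case for tail estimates of sums of dependent random variables. Its fluctuations on the scale of the standard deviation have been understood since Ruciński [17]. On the scale of the mean, Chatterjee and Varadhan [3] reduced the dense problem to a variational one. The sparse upper tail was explained, in terms of planted cliques and hubs, by Lubetzky and Zhao [14] and by Harel, Mousset and Samotij [7].

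The lower tail in $G(n,p)$ is also well understood. Its order of magnitude is given by Janson [9] and Janson and Warnke [10]. For $n^{-1/2}\ll p\ll1$, Kozma and Samotij [12] reduced large deviations to a variational problem, which was studied by Zhao [18] and Chin [4] and recently solved by Huang and Li [8]. The window $p=\Theta(n^{-1/2})$ is treated in [11] and [13].

For $p\gg n^{-1/2}$, a small deficit of triangles in $G(n,p)$ is caused simply by a deficit of edges. Goldschmidt, Griffiths and Scott [6] therefore proposed to study moderate deviations in $G_{(m)}\sim G(n,m)$, the uniform random graph with $n$ vertices and $m$ edges. Write $N_\triangle(G)$ for the number of triangles of $G$, and put
$$N=\binom n2,\qquad p=\frac mN,\qquad \mu=\mu_{n,m}=\mathbb E\big[N_\triangle(G_{(m)})\big],\qquad R=-\log\mathbb P\big(N_\triangle(G_{(m)})\le(1-\delta)\mu\big).$$
When $p$ is constant, it is known that
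$$R=\begin{cases}\Theta(\delta^2n^3)&\text{if } n^{-3/2}\ll\delta\ll n^{-3/4},\\ \Theta(\delta^{2/3}n^2)&\text{if } n^{-3/4}\ll\delta\ll1.\end{cases}$$
The range $\delta\ll n^{-1}$ is due to [6], and the range $\delta\gg n^{-3/4}$ to Neeman, Radin and Sadun [16]. The interval between them was settled by Alvarado, Dias do Couto and Griffiths [1].

Much less is known when $p\to0$. The theorem of [6] extends to some small densities, for $\delta\ll p^2/n$, and the general sparse problem is left open there. Alvarado, de Oliveira and Griffiths [2] found the order of the sparse *upper* tail, and obtained some partial results on the lower tail.

We find the asymptotic rate of the sparse lower tail. Let $h(u)=u\log u-u+1$, with $h(0)=1$, and set
$$L=\log\frac1p,\qquad \Lambda=\min\Big\{\log\frac1p,\ \frac12\log\frac1\delta\Big\}.$$
For $y\ge0$ define
$$F(y)=\inf\left\{\frac{y\beta}{3\big(\rho\beta^2-(\beta-1)^2\big)}+\frac{\beta^2h(1-\rho)}{2}\ :\ \beta\ge1,\ 0<\rho\le1,\ \rho\beta^2>(\beta-1)^2\right\}.$$

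**Theorem 1.1.** *Let $m=m_n$ and $\delta=\delta_n>0$ be such that $p\to0$, $\delta\to0$ and $\delta^2n^3p^3\gg\log n$. Then*
$$R=(1+o(1))\min_{0\le x\le\delta}\left\{\frac{(\delta-x)^2\mu}{2}+n^2p^3\,F\Big(\frac{x\Lambda}{p^2}\Big)\right\}.$$

The function $F$ is asymptotic to $(3/16)^{1/3}y^{2/3}$ at $0$ and to $y/6$ at infinity (Lemma A.1). This gives the following more explicit statement.

**Corollary 1.2.** *Under the same hypotheses,*
$$R=\Theta\Big(\min\Big\{\delta^2n^3p^3,\ n^2p\big(\delta\Lambda+(\delta p\Lambda)^{2/3}\big)\Big\}\Big).$$
*Moreover:*

1. *$R\sim\delta^2\mu/2$ if $\delta np^2\ll\Lambda$ or $\delta\ll\Lambda^{1/2}n^{-3/4}p^{-1}$;*
2. *$R\sim(3/16)^{1/3}(\delta pL)^{2/3}n^2p$ if $L^{1/2}n^{-3/4}p^{-1}\ll\delta\ll p^2/L$;*
3. *$R\sim\frac1{12}\,\delta\log(1/\delta)\,n^2p$ if $\delta\gg p^2/L$ and $\delta np^2\gg\log(1/\delta)$.*

The table locates these regimes when $p=n^{-a}$ and $\delta=n^{-b}$, with $0<b<3(1-a)/2$. All three meet at $p=n^{-1/4}$, $\delta=n^{-1/2}$.

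| Density | Regime 1 | Regime 2 | Regime 3 |
|---|---|---|---|
| $0<a<1/4$ | $b>3/4-a$ | $2a<b<3/4-a$ | $b<2a$ |
| $1/4\le a<1/2$ | $b>1-2a$ | none | $b<1-2a$ |
| $1/2\le a<1$ | all $b$ | none | none |

The dense results suggest a different answer. One may split the vertices into two halves, and multiply the density by $1+\delta^{1/3}$ between them and by $1-\delta^{1/3}$ inside them. This costs $\Theta(\delta^{2/3}n^2p)$, which is the correct order for constant $p$ and $\delta\gg n^{-3/4}$. Corollary 1.2 shows that it is never the correct order when $p,\delta\to0$. It is cheaper to attach a few vertices *densely* to a sparse set, where their edges lie in few triangles.

This has no counterpart in $G(n,p)$, where by Harris's inequality conditioning on the lower tail only makes edges less likely. A related effect was observed in [16]: for constant $p<1/2$, the least eigenvalue deviates more easily than a Gaussian calculation predicts.

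## 2. An overview of the proof

The hypotheses of Theorem 1.1 are assumed from now on. They imply that $np\to\infty$ and $\mu\sim n^3p^3/6$. Define
$$\mathcal G(x)=\frac{x^2\mu}{2},\qquad \mathcal H(x)=n^2p^3F\Big(\frac{x\Lambda}{p^2}\Big),\qquad \Phi(x)=\min_{0\le x'\le x}\big\{\mathcal G(x-x')+\mathcal H(x')\big\},$$
where $\Lambda$ does not vary with $x$. Our aim is to show that $R\sim r:=\Phi(\delta)$. By Lemma A.1, $\Phi$ is increasing, and
$$\mathcal H(\delta)\asymp n^2p\big(\delta\Lambda+(\delta p\Lambda)^{2/3}\big),\qquad r\asymp\min\{\mathcal G(\delta),\mathcal H(\delta)\},\qquad \Phi(cx)\ge c^2\Phi(x)\quad(0\le c\le1).\tag{2.1}$$
In particular $\log n\ll r\ll m$.

The term $\mathcal G$ is the cost of a normal fluctuation. To understand $\mathcal H$, take a set $B$ whose density is $(1-\rho)p$, and a vertex with $\beta np$ neighbours, all in $B$. We call it a *hub*. It lies in about $\beta^2(1-\rho)n^2p^3/2$ triangles instead of $n^2p^3/2$. Its $(\beta-1)np$ extra edges are taken from the rest of the graph, where each lay in about $np^2$ triangles. So each hub saves
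$$\tfrac12n^2p^3\big(\rho\beta^2-(\beta-1)^2\big)$$
triangles. Each edge at a hub costs about $\Lambda$, and the set $B$ is paid for only once. These are the two terms in $F$.

The main task is to show that no other strategy does better.

**Proposition 2.1.** *We have $R\ge(1-o(1))r$.*

To prove this we reveal the conditioned graph one pair at a time, and write each centred edge indicator as a predictable drift plus a martingale difference. The chain rule for entropy bounds the total cost of the drifts. This use of the chain rule goes back to Marton [15]; see also Eldan [5] and, for lower tails, Kozma and Samotij [12]. Martingale expressions for subgraph counts are central to [6].

In place of the monotonicity used in [12], we delete edges whose conditional probability is very large, and charge for them directly. If the pairs are revealed vertex by vertex, only two significant terms then remain. One is linear in the drifts and produces $\mathcal G$. The other is the triangle count of the drifts themselves.

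The same decomposition gives a matching construction for the normal term.

**Proposition 2.2.** *If $\delta^4(np^2)^3\to0$, then $R\le(1+o(1))\mathcal G(\delta)$.*Here we follow two ideas of [1]: we favour pairs of small codegree, and we pass from a conditional expectation to a probability by Markov's inequality.

Section 3 contains the decomposition. Propositions 2.1 and 2.2 are proved in Sections 4 and 5. In Section 6 we plant the hubs and complete the proof of Theorem 1.1.

### Notation

We put
$$t=\delta\mu,\qquad \kappa=np^2,\qquad \kappa_*=\max\{1,\sqrt\kappa\}.$$
Note that $\mu r\le t^2/2$. We write $f\lesssim g$ for $f=O(g)$, and we pass to subsequences freely. For a matrix $Z$, $\|Z\|$ is the Frobenius norm, $\|Z\|_{\rm op}$ is the operator norm, and $Z_\pm\ge0$ are the entrywise positive and negative parts. The relative entropy of Bernoulli laws is
$$I(\pi)=p\,h\Big(\frac\pi p\Big)+(1-p)\,h\Big(\frac{1-\pi}{1-p}\Big).$$
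We often use that $h(1+u)/u^2=\int_0^1\frac{1-s}{1+su}\,ds$ is decreasing in $u\ge-1$ and equals $1/2$ at $u=0$.

## 3. Drift and noise

Order the pairs $ij$, with $i<j$, first by $j$ and then by $i$. The pairs of a triangle $i<j<k$ then appear in the order $ij,ik,jk$.

An *adapted graph* is a random graph whose edge indicators $X_f$ are adapted to a filtration indexed by the pairs in this order. Let $\pi_f$ be the conditional probability of $X_f=1$ given the past, and set
$$x_f=X_f-p,\qquad z_f=\pi_f-p,\qquad \xi_f=X_f-\pi_f .$$
Let $Z$ and $\Xi$ be the symmetric matrices with zero diagonal and entries $z_f$ and $\xi_f$. Write $e\prec f$ if $e$ precedes $f$ and shares a vertex with it. For $f=jk$ with $j<k$, define the predictable quantities
$$Y_f=\sum_{i<j}x_{ij}x_{ik}+p\sum_{e\prec f}x_e,\qquad \eta_f=\sum_{i<j}\xi_{ij}\xi_{ik},\qquad \zeta_f=\sum_{e\prec f}\xi_e .$$
Finally, with $\mathbf 1$ the all-ones vector, let
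$$\Gamma(Z)=-\tfrac16\operatorname{tr}Z^3-\tfrac p2\,|Z\mathbf 1|^2 .$$
Expanding $Z=Z_+-Z_-$ and discarding the negative terms gives
$$\Gamma(Z)\le-\tfrac16\operatorname{tr}Z^3\le\tfrac12\operatorname{tr}(Z_+^2Z_-)+\tfrac16\|Z_-\|^3\lesssim\|Z\|^2\|Z_-\|.\tag{3.1}$$

**Lemma 3.1.** *Every adapted graph $G$ satisfies*
$$N_\triangle(G)=\binom n3p^3+(n-2)p^2\sum_fx_f+\sum_f\xi_fY_f+\sum_fz_fY_f\tag{3.2}$$
*and*
$$\sum_fz_fY_f=\sum_fz_f(\eta_f+p\zeta_f)-\Gamma(Z)+O\big((1+\|\Xi\|_{\rm op})\|Z\|^2\big).\tag{3.3}$$
*Furthermore, $\mathbb E\|\Xi\|_{\rm op}^2\lesssim n$ and $\mathbb E\sum_f\zeta_f^2\le2n\,\mathbb E\sum_f\pi_f$.*

*Proof.* For (3.2), expand $\prod(p+x_f)$ over each triangle. Assign each monomial of degree two or three to its last pair.

For (3.3), substitute $x=z+\xi$ in $Y_f$. The terms with no $\xi$ sum to $\frac16\operatorname{tr}Z^3+\frac p2(|Z\mathbf 1|^2-\|Z\|^2)$. Apart from these and $\sum z_f(\eta_f+p\zeta_f)$, there remain
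$$\sum_{i<j<k}\xi_{ij}z_{ik}z_{jk}=\frac12\sum_ku_k^{\mathsf T}\Xi u_k\qquad\text{and}\qquad\sum_{i<j<k}z_{ij}\xi_{ik}z_{jk}=\sum_ju_j^{\mathsf T}\Xi w_j .$$
Here $u_j$ and $w_j$ are the parts of the $j$th row of $Z$ before and after the diagonal. Both sums have absolute value at most $\|\Xi\|_{\rm op}\|Z\|^2$.

For a unit vector $u$, the Azuma–Hoeffding inequality gives $\mathbb P(|u^{\mathsf T}\Xi u|>s)\le2e^{-cs^2}$. A union bound over a $1/4$-net of the sphere, of size at most $9^n$, gives the estimate for $\|\Xi\|_{\rm op}$. The last claim follows from the orthogonality of the $\xi_e$. ∎

When no conditional probability is large, the $\eta_f$ behave like centred codegrees in $G(n,p)$.

**Lemma 3.2.** *Suppose that $\pi_f\le2p$ for all $f$.*

1. *For all $f$ and $u\ge0$, we have $\mathbb E\big[\eta_f^2\,1_{|\eta_f|\ge u\kappa_*}\big]\lesssim\kappa e^{-u/2}$.*
2. *If also $\mathbb E\sum_f|\pi_f-p|=o(m)$, then $\mathbb E\big|\sum_f\eta_f^2-n^3p^2/6\big|=o(n^3p^2)$.*

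*Proof.* For $|a|\le1$, the conditional expectations of $e^{a\xi_f}$ and $e^{|a|\xi_f^2}$ given the past are at most $e^{2pa^2}$ and $e^{4p|a|}$. All the $\xi_{ij}$ are known before any $\xi_{ik}$ is revealed. So for $|s|\le1$,
$$\mathbb Ee^{s\eta_{jk}}\le\mathbb E\exp\Big(2ps^2\sum_{i<j}\xi_{ij}^2\Big)\le e^{8s^2\kappa}.$$
Hence $\mathbb E\cosh(\eta_f/\kappa_*)-1\lesssim\kappa/\kappa_*^2$. This implies (1), and also $\mathbb E\eta_f^4\lesssim\kappa\kappa_*^2$.

For (2), let $Q_k=\sum_{j<k}\eta_{jk}^2$, and let $\mathbb E_k$ denote expectation given the history before the pair $1k$. The martingale $\sum_k(Q_k-\mathbb E_kQ_k)$ has variance $O(n^3\kappa\kappa_*^2)$. This is $o(n^4\kappa^2)$, as $np\to\infty$.

Put $\varepsilon_f=\pi_f(1-\pi_f)-p$, so that $\mathbb E\sum|\varepsilon_f|=o(m)$ and $\mathbb E\sum\varepsilon_f^2=o(pm)$. By orthogonality,
$$\sum_k\mathbb E_kQ_k=\sum_{i<j<k}\xi_{ij}^2\,\big(p+\mathbb E_k\varepsilon_{ik}\big).$$
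Since $\mathbb E(\sum_j\xi_{ij}^2)^2\lesssim(np)^2$, Cauchy–Schwarz shows that the terms involving $\varepsilon_{ik}$ contribute $o(n^3p^2)$ in $L^1$. What is left is $p\sum_{i<j}(n-j)\xi_{ij}^2$. Replacing each $\xi_{ij}^2$ by its conditional mean $p+\varepsilon_{ij}$ introduces a martingale of variance $O(n^4p^3)=o(n^6p^4)$. The result is $p^2\binom n3+o(n^3p^2)$ in $L^1$. ∎

## 4. Bounding the probability from above

In this section we prove Proposition 2.1. Suppose, for a contradiction, that $R\le(1-2\lambda)r$ along a subsequence, for a constant $\lambda\in(0,1/2)$. Put $\varepsilon=\lambda/100$.

### 4.1. The conditioned graph

Let $E$ be the set of graphs with $m$ edges and at most $(1-\delta)\mu$ triangles. The graph $G(n,p)$ has exactly $m$ edges with probability at least $1/(N+1)$. So $R_0:=-\log\mathbb P(G(n,p)\in E)\le(1-\lambda)r$ for large $n$.

Let $G$ be $G(n,p)$ conditioned on $E$, and let $\tilde\pi_f$ be the conditional probability that $f\in G$ given the earlier pairs. Define the *cost* of $f$, and the total cost, by
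$$J_f=p\,h(\tilde\pi_f/p),\qquad J=\sum_fJ_f .$$

Let $\ell_f$ be $\log(\tilde\pi_f/p)$ if $f\in G$, and $\log((1-\tilde\pi_f)/(1-p))$ otherwise. Then $\sum_f\ell_f=R_0$ surely, and $\ell_f$ has conditional mean $I(\tilde\pi_f)\ge J_f$. As $u\log^2u\lesssim L\,h(u)$ for $0\le u\le1/p$, its conditional second moment is $O(L\,I(\tilde\pi_f))$. Thus $\sum_fI(\tilde\pi_f)$ has mean $R_0$ and variance $O(LR_0)=o(r^2)$. It follows that
$$\mathbb E\big(J-(1-\lambda)r\big)_+^2=o(r^2).\tag{4.1}$$

We distinguish two cases, and choose a truncation level $K$ in each.

- **Case I:** $\delta L/p^2\to\infty$. Take $K=\delta^{-1/2+\varepsilon}$.
- **Case II:** $\delta L/p^2=O(1)$. Take $K=1/p$.

Set $\theta=r/t\le\delta$ and $\sigma=\theta\kappa_*$.

**Lemma 4.1.** *In both cases $K\to\infty$, $K\le1/p$ and $\sigma K=O(1)$. In Case I, $\Lambda\sim\frac12\log(1/\delta)$ and $\theta\kappa\lesssim\Lambda$. In Case II, $\Lambda=L$ and*
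$$r\lesssim n^2p^3,\qquad \frac{r\sqrt{pr}}{L}\lesssim t,\qquad \sigma\theta\kappa\lesssim pL .$$

*Proof.* In Case I we have $\delta\ge p^2/L$, which gives $K\le1/p$ and the estimate for $\Lambda$. Also $r\lesssim\delta\Lambda n^2p$, so $\theta\kappa\lesssim\Lambda$. Hence $\sigma\le\delta+\sqrt{\delta\theta\kappa}\lesssim\sqrt{\delta\Lambda}$, and $\sigma K\to0$.

In Case II we have $\delta\le p^2$ and $r\lesssim n^2p(\delta pL)^{2/3}$. This gives the first two displayed bounds, and also $\delta\theta^3\lesssim L^2/(n^3p^4)$. Therefore
$$\theta^6\le\delta^3\theta^3\lesssim n^{-3},\qquad \theta^4\kappa^3\le\delta\theta^3\kappa^3\lesssim p^2L^2 .$$
The first of these gives $\sigma K\le\delta/p+\theta\sqrt n=O(1)$. Together they give $\sigma\theta\kappa=\max\{\theta^2\kappa,\theta^2\kappa^{3/2}\}\lesssim pL$. ∎

Call $f$ *heavy* if $\tilde\pi_f>Kp$. When a heavy pair is found to be an edge, keep it with probability $p/\tilde\pi_f$, using a fresh coin. Keep all other edges. This produces an adapted graph $G'\subseteq G$, with $\pi_f=p$ on heavy pairs and $\pi_f=\tilde\pi_f$ on the others.

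For the rest of the section, the notation of Section 3 refers to $G'$. Since $-p\le z_f\le Kp$, we have
$$\|Z\|^2\lesssim\frac{KpJ}{\log K},\qquad \|Z_-\|^2\le4pJ.\tag{4.2}$$

Let $\tau=\sigma\sqrt K$, which tends to $0$. Call $f$ *small* if it is not heavy and $|z_f|\le\tau p$. Let $J_{\rm s}$ and $J_{\rm h}$ be the total costs of the small pairs and of the heavy pairs.

### 4.2. Removing the noise

**Lemma 4.2.** *We have $t\le\mathbb E[W]+o(t)$, where*
$$W=\sqrt{2\mu J_{\rm s}}+\frac{\kappa J_{\rm h}}{\log K-1}+\Gamma(Z).$$

*Proof.* A heavy pair satisfies $J_f\ge(\tilde\pi_f-p)(\log K-1)$. Since $G$ has exactly $pN$ edges, it follows that $\mathbb E\sum_fx_f\ge-\mathbb EJ_{\rm h}/(\log K-1)$. Take expectations in (3.2), and use $N_\triangle(G')\le\mu-t$ and $\mu\le\binom n3p^3$. This gives
$$t\le\frac{\kappa\,\mathbb EJ_{\rm h}}{\log K-1}-\mathbb E\sum_fz_fY_f .$$

We now treat the terms of (3.3), using (4.1), (4.2) and Cauchy–Schwarz throughout. The error term has expectation
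$$O\Big(\frac{\sqrt n\,Kp\,r}{\log K}\Big)=O\Big(\frac{\sigma K\,t}{\log K}\Big)=o(t).$$
Similarly $p\,\mathbb E|\sum z_f\zeta_f|\lesssim\sqrt{Kp/\log K}\,\sqrt{\mu r}=o(t)$. It remains to prove that
$$-\mathbb E\sum_fz_f\eta_f\le\mathbb E\sqrt{2\mu J_{\rm s}}+o(t).\tag{4.3}$$

Call $f$ *high* if $\pi_f>2p$. The sum of $\pi_f$ over the high pairs is $O(J)$. Let $\eta_f^\circ$ be the analogue of $\eta_f$ for the adapted graph obtained from $G'$ by deleting all high pairs. Its conditional probabilities $\pi_f^\circ$ satisfy $\sum_f|\pi^\circ_f-p|\lesssim\sqrt{mJ}+J$. So both parts of Lemma 3.2 apply to $\eta^\circ$.

*Step 1: replacing $\eta$ by $\eta^\circ$.* By orthogonality,
$$\mathbb E\sum_f(\eta_f-\eta_f^\circ)^2\le\mathbb E\sum_{i<j<k}\xi_{ij}^2\,\pi_{ik}\big(1_{ij\text{ high}}+1_{ik\text{ high}}\big).$$
The first indicator contributes $O(Knp\,r)$, since $\pi_{ik}\le Kp$. For the second, note that $\sum_j\xi_{ij}^2\le\Delta(G')+Knp$, where $\Delta$ is the maximum degree. Each degree is stochastically dominated by $\mathrm{Bin}(n,Kp)$, so $\Delta(G')$ has $L^2$ norm $O(Knp+\log n)$. The displayed quantity is therefore $O((Knp+\log n)r)$. As $Kp\log n\le K^2\kappa+1$, we obtain
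$$\mathbb E\Big|\sum_fz_f(\eta_f-\eta_f^\circ)\Big|\lesssim\frac{(K\sqrt\kappa+1)\,r}{\sqrt{\log K}}\lesssim\frac{\sigma K\,t}{\sqrt{\log K}}=o(t).$$

*Step 2: pairs with $|z_f|>\tau p$.* Such a pair has $J_f\gtrsim\tau|z_f|$. So those with $|\eta_f^\circ|\le K^{1/4}\kappa_*$ contribute $O(K^{1/4}\kappa_*r/\tau)=O(K^{-1/4}t)$ to $\mathbb E\sum|z_f\eta_f^\circ|$. By Lemma 3.2(1), the others contribute at most a constant times
$$\sqrt{Kpr}\cdot\sqrt{n^2\kappa\exp(-K^{1/4}/2)}=o(\sqrt{\mu r})=o(t).$$

*Step 3: small pairs.* The sum of $z_f^2$ over the small pairs is at most $(2+o(1))pJ_{\rm s}$. Hence they contribute at most $\big((2+o(1))pJ_{\rm s}\sum_f(\eta_f^\circ)^2\big)^{1/2}$ to $-\sum z_f\eta_f^\circ$. By Lemma 3.2(2), the expectation of this is at most $\mathbb E\sqrt{2\mu J_{\rm s}}+o(t)$.

Heavy pairs have $z_f=0$, so this proves (4.3). ∎

### 4.3. Finding the hubs

In Case I the term $\Gamma(Z)$ will be negligible. In Case II no pair is heavy, and we need the following deterministic bound.

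**Lemma 4.3.** *In Case II the following holds for large $n$. If $J\le r$, then there is $x\ge0$ such that*
$$\Gamma(Z)\le x\mu+\varepsilon t\qquad\text{and}\qquad J-J_{\rm s}\ge\mathcal H(x).$$

*Proof.* Fix a small constant $\gamma>0$. The implicit constants below do not depend on $\gamma$.

Let $Z'$ consist of the entries of $Z$ which exceed $\gamma$, and let $J_+$ be the total cost of these pairs. Let $v_i\in[0,1]^n$ be the $i$th row of $Z'$, and let $b_i$ be the sum of its entries. A pair with $z_f>\gamma$ costs $(1+o(1))z_fL$. A pair with $0<z_f\le\gamma$ costs at least $(1-o(1))z_f^2L/\gamma$. Thus
$$\|Z'\|^2\le\sum_ib_i\le(2+o(1))\frac{J_+}L,\qquad \|Z_+-Z'\|^2\lesssim\frac{\gamma r}L,\qquad \|Z_-\|\lesssim\sqrt{pr}.$$
Also $(Z\mathbf 1)_i\ge b_i-np$. Recall that $r\sqrt{pr}/L\lesssim t$, so that $\|Z_-\|^3\lesssim pLt=o(t)$. The expansion in (3.1) now gives
$$\Gamma(Z)\le\frac12\sum_ig_i+O(\sqrt\gamma\,t),\qquad\text{where } g_i=v_i^{\mathsf T}Z_-v_i-p(b_i-np)_+^2 .$$

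Call $i$ a *hub* if $g_i>0$ and $b_i\ge\gamma\sqrt{r/p}$. Since $g_i\le pb_i^2$, the other vertices contribute at most $\gamma\sqrt{pr}\sum_ib_i\lesssim\gamma t$ to the sum.

There are $O(\sqrt{pr}/(\gamma L))$ hubs, so only $o(r/L)$ pairs join two hubs. Every other pair is counted at most once in the sum of $b_i$ over hubs, whence
$$\sum_{i\text{ hub}}b_i\le\frac{J_++o(r)}{L}.\tag{4.4}$$
Furthermore,
$$v_i^{\mathsf T}Z_-v_i\lesssim\sqrt{pr}\,b_i\lesssim np^2b_i,\tag{4.5}$$
so $g_i>0$ forces $b_i\lesssim np$.

Let $Z^*$ be $Z_-$ with the small pairs deleted, and let $J_-$ be the total cost of the pairs that remain in it. Define $g_i^*$ like $g_i$, with $Z^*$ in place of $Z_-$. By Lemma 4.1,
$$\sum_{i\text{ hub}}(g_i-g_i^*)\le\tau p\sum_{i\text{ hub}}b_i^2\lesssim\frac{\tau\kappa r}{L}=\frac{\sigma\theta\kappa}{L\sqrt p}\,t=o(t).$$

If no hub has $g_i^*>0$, take $x=0$. Otherwise choose a hub maximising $g_i^*/b_i$. Define $\beta>0$ and $\rho\in(0,1]$ by $b_i=\beta np$ and $v_i^{\mathsf T}Z^*v_i=\rho pb_i^2$. Put $D=\rho\beta^2-(\beta-1)_+^2>0$, so that $g_i^*/b_i=\kappa D/\beta$. By (4.5) this ratio is $O(\sqrt{pr})$, and so (4.4) yields
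$$\Gamma(Z)\le\frac{\kappa DJ_+}{2\beta L}+O(\sqrt\gamma\,t).$$
Let $x$ be such that the first term equals $xn^3p^3/6$. Then $\Gamma(Z)\le x\mu+\varepsilon t$ if $\gamma$ is small enough, and
$$J_+=n^2p^3\cdot\frac{(xL/p^2)\,\beta}{3D}.$$

The number $\rho$ is the average of the entries $Z^*_{jk}/p$ with weights $v_i(j)v_i(k)\le1$, whose total is $b_i^2$. By Jensen's inequality,
$$J_-\ge\tfrac12\,pb_i^2\,h(1-\rho)=\tfrac12\,n^2p^3\beta^2h(1-\rho).$$
If $\beta<1$, replace $(\beta,\rho)$ by $(1,\rho\beta)$. This leaves $D/\beta$ unchanged and does not increase $\beta^2h(1-\rho)$. Hence $J_++J_-\ge\mathcal H(x)$. The pairs counted in $J_+$, $J_-$ and $J_{\rm s}$ are disjoint, so the lemma follows. ∎

### 4.4. Proof of Proposition 2.1

By (3.1) and (4.2), $\Gamma(Z)\lesssim KpJ\sqrt{pJ}/\log K$. In Case II this is $O(t(J/r)^{3/2})$ by Lemma 4.1. In Case I it is at most a constant times
$$K\sqrt\delta\,(\theta\kappa)^{3/2}\,t\,(J/r)^{3/2}=o(t)\,(J/r)^{3/2},$$
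and we also have $\kappa r/\log K\lesssim t$. So in both cases $W\lesssim t(1+J/r)^{3/2}$. By (4.1), the event $J>(1-\lambda/2)r$ therefore contributes at most $o(t)$ to $\mathbb E[W]$.

Now suppose that $J\le(1-\lambda/2)r$, and define $x_1\geq 0$ by $\mathcal G(x_1)=J_{\rm s}$. We claim that there is $x_2\ge0$ with
$$W\le(x_1+x_2)\mu+2\varepsilon t\qquad\text{and}\qquad J-J_{\rm s}\ge(1-3\varepsilon)\mathcal H(x_2).$$
In Case II this is Lemma 4.3. In Case I, let $x=\kappa J_{\rm h}/(\mu(\log K-1))$. If $x<\varepsilon\delta$, take $x_2=0$. Otherwise take $x_2=x$. Then $x\Lambda/p^2\to\infty$, so $\mathcal H(x)\sim x\Lambda n^2p/6$, while $J_{\rm h}\sim(1-2\varepsilon)x\Lambda n^2p/6$. This proves the claim.

It follows that $(1-3\varepsilon)\Phi(x_1+x_2)\le(1-\lambda/2)\Phi(\delta)$. By (2.1), this forces $x_1+x_2\le(1-\lambda/8)\delta$. Hence
$$\mathbb E[W]\le\big(1-\lambda/8+2\varepsilon+o(1)\big)t,$$
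which contradicts Lemma 4.2. ∎

## 5. Favouring small codegrees

In this section we prove Proposition 2.2. Fix $\varepsilon>0$, and now set
$$\theta=(1+\varepsilon)\delta,\qquad \sigma=\theta\kappa_*,\qquad \gamma=\sqrt\sigma,\qquad p_1=(1+3\gamma)p .$$
The hypothesis $\delta^4\kappa^3\to0$ implies that $\sigma\to0$ and $\theta\kappa\sigma\to0$.

We use the notation of Section 3 with $p_1$ in place of $p$. Define an adapted graph $G$ recursively by
$$\pi_f=p_1\big(1-[\theta\eta_f]_\gamma\big),$$
where $[\,\cdot\,]_\gamma$ denotes truncation to the interval $[-\gamma,\gamma]$. Lemma 3.2 applies to this graph. Since $\pi_f\ge(1+\gamma)p$ and $\gamma\sqrt m\to\infty$, with high probability $m\le e(G)=(1+o(1))m$.

Write $z_f=-\theta p_1(\eta_f-\epsilon_f)$. Lemma 3.2(1) gives $\mathbb E\epsilon_f^2\lesssim\kappa e^{-1/(2\gamma)}$. Together with Lemma 3.2(2), this shows that, in probability,
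$$\sum_fz_f\eta_f=-(1+o(1))\theta\mu,\qquad \sum_fz_f^2=(1+o(1))\,p\,\theta^2\mu .\tag{5.1}$$

We claim that the other terms of (3.3) are $o(t)$ in probability. By (5.1) and Lemma 3.1, the following bounds hold in probability:
$$|\operatorname{tr}Z^3|\le\|Z\|^3=O(\delta^2\kappa^{3/2}t),\qquad (1+\|\Xi\|_{\rm op})\|Z\|^2=O(\sigma t),\qquad p_1\Big|\sum_f z_f\zeta_f\Big|=O(\sqrt p\,t).$$
It remains to bound $p_1|Z\mathbf 1|^2$. For a vertex $v$,
$$\sum_{f\ni v}\eta_f=\sum_{i<v}\xi_{iv}\sum_{i<j<v}\xi_{ij}+\sum_{k>v}\sum_{i<v}\xi_{iv}\xi_{ik}.$$
Each of the two sums is a martingale of variance $O(n^2p^2)$. Also $\mathbb E(\sum_{f\ni v}\epsilon_f)^2\lesssim n^2\kappa e^{-1/(2\gamma)}$. Since $\theta\kappa\le\gamma^{-2}$ for large $n$, we get
$$p_1\,\mathbb E|Z\mathbf 1|^2\lesssim\theta^2p^3\big(n^3p^2+n^3\kappa e^{-1/(2\gamma)}\big)=o(t).$$
This proves the claim.

Next consider the martingale $\sum\xi_fY_f$. By Cauchy–Schwarz,
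$$\sum_fY_f^2\lesssim\sum_f\eta_f^2+p^2\sum_f\zeta_f^2+\Big(\sum_f(x_f^2+\xi_f^2)+n^2p^2\Big)\|Z\|^2 .$$
So its predictable quadratic variation is $O(\mu+t^2/n)=o(t^2)$ in probability. By stopping and Chebyshev's inequality, the martingale is $o(t)$ in probability.

For $m'\sim m$, convexity of the cube gives
$$\mu_{n,m'}\ge\binom n3p_1^3+(n-2)p_1^2(m'-p_1N)-O(np^2),$$
and $np^2=o(t)$. We conclude from (3.2) that, with high probability,
$$e(G)\ge m\qquad\text{and}\qquad N_\triangle(G)\le\big(1-(1+\varepsilon/2)\delta\big)\,\mu_{n,e(G)} .\tag{5.2}$$

The log-likelihood ratio of $G$ with respect to $G(n,p_1)$ is $(1+o(1))\sum z_f^2/(2p_1)$ plus a martingale of variance $O(\theta^2\mu)$. By (5.1), it is $(1+o(1))\mathcal G(\theta)$ in probability. So $G(n,p_1)$ satisfies (5.2) with probability at least $\exp(-(1+o(1))\mathcal G(\theta))$. Conditioning on the number of edges, the same is true of $G(n,m')$ for some $m'\ge m$.

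Finally, obtain $G_{(m)}$ from $G(n,m')$ by keeping $m$ uniformly chosen edges. This multiplies the expected number of triangles by exactly $\mu/\mu_{n,m'}$. By Markov's inequality, given (5.2), the event $N_\triangle(G_{(m)})\le(1-\delta)\mu$ has probability at least $\varepsilon\delta/2$. Since $\log(1/\delta)=O(\log n)=o(\mathcal G(\delta))$ and $\varepsilon$ is arbitrary, Proposition 2.2 follows. ∎

## 6. Completing the proof of Theorem 1.1

By Proposition 2.1, it remains to prove that $R\le(1+o(1))r$. We first note, from (2.1), that
$$\mathcal G(\delta)\lesssim\mathcal H(\delta)\ \Longrightarrow\ \delta^4\kappa^3\to0,\qquad\qquad \mathcal H(\delta)\lesssim\mathcal G(\delta)\ \Longrightarrow\ \delta\kappa\to\infty.\tag{6.1}$$

Write $r=\mathcal G(\delta_1)+\mathcal H(\delta_2)$ with $\delta_1+\delta_2=\delta$, and assume that $\delta_2/\delta$ converges. If the limit is $0$, then $r\sim\mathcal G(\delta)\lesssim\mathcal H(\delta)$, and Proposition 2.2 finishes the proof.

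So assume that $\delta_2\asymp\delta$. Then $\mathcal H(\delta)\lesssim\mathcal G(\delta)$, and hence $\delta\kappa\to\infty$. In particular $\delta n\to\infty$ and $t\gg n^2p$. If $\delta_1=o(\delta)$, replace $(\delta_1,\delta_2)$ by $(0,\delta)$, at the cost of a factor $1+o(1)$. Otherwise $\mathcal G(\delta)\lesssim\mathcal H(\delta)$, so that $\delta^4\kappa^3\to0$.

### 6.1. The event

Fix $\varepsilon>0$ and put $y=\delta_2\Lambda/p^2$. We choose $(\beta,\rho)$ to attain $F(y)$ within a factor $1+\varepsilon$, as follows.

- If $y\to0$, take $\beta=1$ and $\rho=(2y/3)^{1/3}$.
- If $y$ has a positive finite limit, take suitable constants.
- If $y\to\infty$, take $\rho=1$ and $\beta$ a large constant.

In each case $D:=\rho\beta^2-(\beta-1)^2\asymp\rho$.

Let $s=\min\{1,p/\sqrt\delta\}$, so that $\log(s/p)=\Lambda$. Partition the vertices into sets $A,B,C$, of sizes
$$a=\Big\lceil\frac{(1+\varepsilon)\delta_2n}{3D}\Big\rceil,\qquad b=\Big\lceil\frac{\beta np}{s}\Big\rceil,\qquad c=n-a-b .$$
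Then $b=o(n)$. The ratio $\alpha=a/n\asymp\delta/\rho$ satisfies $1/n\ll\alpha\ll\rho$.

Let $m_{AB}=\lfloor\beta np\,a\rfloor$. On $B\cup C$ define the matrix
$$M=p'\big(\mathbf 1\mathbf 1^{\mathsf T}-\rho\,ww^{\mathsf T}\big),\qquad w=1_B-\frac bc\,1_C ,$$
where $p'$ is chosen so that $\sum_{i<j}M_{ij}=m-m_{AB}$. The entries of $M$ are non-negative, $w$ is orthogonal to $\mathbf 1$, and
$$p'(n-a)=np\,\frac{1-2\beta\alpha}{1-\alpha}\,\big(1+O(1/n)\big).\tag{6.2}$$

Let $\mathcal E$ be the event that all of the following hold.

1. There are $m_{AB}$ edges between $A$ and $B$, and no other edge meets $A$.
2. The numbers of edges inside $B$, and between $B$ and $C$, are the corresponding sums of entries of $M$, rounded down. The remaining edges, say $m_C$ of them, lie inside $C$.
3. If $\delta_1>0$, then $C$ spans at most $(1-\delta_1)\mu_{c,m_C}$ triangles.

### 6.2. Its effect on the triangle count

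Given $\mathcal E$, the blocks of the partition are independent. Each block other than the one inside $C$ is uniform with a fixed number of edges. The graph inside $C$ has a law invariant under relabelling, and a triangle not contained in $C$ uses at most one of its pairs. So a triple not contained in $C$ is a triangle with probability at most the product of its three block densities.

Since $\operatorname{tr}M^3\le(p'(n-a))^3$ and $\mu_{c,m_C}\sim\mu$, we obtain
$$\mathbb E[N_\triangle\mid\mathcal E]\le\frac{(p'(n-a))^3}{6}+\frac{m_{AB}^2\,p'(1-\rho)}{2a}-(1-o(1))\delta_1\mu+O(n).$$
The second term counts the triangles meeting $A$, and the last accounts for rounding. By (6.2), the first two terms sum to at most
$$\mu\big(1-6\beta\alpha+3\alpha+3\alpha\beta^2(1-\rho)+O(\alpha^2+1/n)\big)=\mu\big(1-3\alpha D+o(\delta)\big).$$
As $3\alpha D\ge(1+\varepsilon)\delta_2$, we have $\mathbb E[N_\triangle\mid\mathcal E]\le(1-\delta-\varepsilon\delta_2/2)\mu$. By Markov's inequality,
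$$R\le-\log\mathbb P(\mathcal E)+O(\log n).\tag{6.3}$$

### 6.3. Its probability

The probability of $\mathcal E$ in $G(n,m)$ is at least its probability in $G(n,p)$. There, a block of $n'$ pairs has exactly $m'$ edges with probability at least $e^{-n'I(m'/n')}/(n'+1)$. Up to an additive $O(\log n)$, the costs are as follows.

- The block between $A$ and $B$ costs at most $m_{AB}\log(s/p)\le(1+\varepsilon+o(1))\,n^2p^3\,y\beta/(3D)$.
- The empty blocks at $A$ cost $O(anp)=o(m_{AB}\Lambda)$.
- The density inside $B$ is $(1-\rho+o(\rho))p$, so this block costs $(1+o(1))\,b^2p\,h(1-\rho)/2$. If $s=1$, this is asymptotic to $n^2p^3\beta^2h(1-\rho)/2$. If $s<1$, it is $O(\delta n^2p)=o(\mathcal H(\delta_2))$.
- The densities between $B$ and $C$, and inside $C$, are $p(1+O(\rho b/n+\alpha))$ and $p(1+O(\rho b^2/n^2+\alpha))$. These blocks cost $O(\rho^2b^3p/n+\alpha^2n^2p)=o(\mathcal H(\delta_2))$.
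- If $\delta_1>0$, then Proposition 2.2 applies to $G(c,m_C)$. So condition 3 costs a further $(1+o(1))\mathcal G(\delta_1)$ at most.

The total is at most $(1+\varepsilon)^2\mathcal H(\delta_2)+\mathcal G(\delta_1)+o(r)$. Since $\varepsilon$ is arbitrary, (6.3) gives $R\le(1+o(1))r$. This completes the proof of Theorem 1.1. ∎

*Proof of Corollary 1.2.* The order of magnitude is (2.1). In regime 1 we have $\mathcal G(\delta)\ll\mathcal H(\delta)$. Since $\mathcal H(x)\ge(x/\delta)\mathcal H(\delta)$, the minimiser is $x=o(\delta)$, and $r\sim\mathcal G(\delta)$. In regimes 2 and 3 we have $\mathcal H(\delta)\ll\mathcal G(\delta)$, so $x\sim\delta$ and $r\sim\mathcal H(\delta)$. There $\delta\Lambda/p^2$ tends to $0$ and to $\infty$ respectively, and Lemma A.1 gives the constants. ∎

## 7. Concluding Remarks

Theorem 1.1 allows $\delta$ to tend to $0$ arbitrarily slowly, so it also says something about large deviations. If $n^{-1/2}\ll p\ll1$, a diagonal argument gives
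$$\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\left|\frac{R}{\delta\log(1/\delta)\,n^2p}-\frac1{12}\right|=0 .$$
Thus, for small fixed $\delta$, two equal blocks are far from optimal in $G(n,m)$. In $G(n,p)$, by contrast, every optimiser is constant or has two equal blocks [8]. We have not determined the rate in $G(n,m)$ for each fixed $\delta$.

The assumption $\delta^2\mu\gg\log n$ excludes only deviations of $O(\sqrt{\log n})$ standard deviations. It allows us to lose polynomial factors in probability, and we expect that $\delta^2\mu\gg1$ suffices.

We have shown that hubs attain the rate, but not that the conditioned graph must contain them. A stability version of Section 4 would be of interest. So would an extension to larger cliques, for which the argument of Lemma 3.1 leaves further mixed terms to be controlled.

## Appendix A. The function $F$

**Lemma A.1.** *The function $F$ is increasing and concave, with $F(0)=0$, and*
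$$F(y)\ge\max\big\{(3/16)^{1/3}y^{2/3},\ y/6\big\}.$$
*Moreover, $F(y)\sim(3/16)^{1/3}y^{2/3}$ as $y\to0$, and $F(y)\sim y/6$ as $y\to\infty$.*

*Proof.* The function $F$ is an infimum of increasing affine functions with non-negative intercepts. Taking $\beta=1$ and $\rho\to0$ shows that $F(0)=0$.

Since $\rho\beta^2-(\beta-1)^2<2\beta$, we have $F(y)\ge y/6$. The choice $\rho=1$, $\beta=y^{1/3}$ matches this as $y\to\infty$.

Since $\rho\beta^2-(\beta-1)^2\le\rho\beta^2$ and $h(1-\rho)\ge\rho^2/2$, we also have
$$F(y)\ge\min_{u>0}\Big\{\frac y{3u}+\frac{u^2}4\Big\}=\Big(\frac3{16}\Big)^{1/3}y^{2/3}.$$
The choice $\beta=1$, $\rho=(2y/3)^{1/3}$ matches this as $y\to0$. ∎
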